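\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\AS}{\mathcal{A}_{\mathcal{S}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Sharp restricted weak-type estimates for sparse operators with $A_1$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Bellman function for the weighted level sets of sparse operators acting on characteristic functions, for every value $Q$ of the $A_1$ constant, in terms of a fixed point equation. The best dimension-free restricted weak-type constant is the first zero of the solution of a scalar equation. It equals $Q\log_2Q+Q\,\omega(\log_2Q)+o(Q)$, with $\omega$ explicit, periodic and non-constant.
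\end{abstract}
\maketitle

\section{Introduction}

This article concerns weighted level-set estimates for the operators
\[
\AS f=\sum_{J\in\cS}\langle f\rangle_J\ind_J,\qquad f\ge0,
\]
where $\cS$ is a collection of dyadic subintervals of $I=[0,1)$ and $\langle f\rangle_J$ denotes an average. The \emph{Carleson height} of $\cS$ in a dyadic interval $J$ is
\[
A(\cS,J)=\frac1{|J|}\sum_{P\in\cS,\ P\subseteq J}|P|,\qquad A(\cS):=A(\cS,I).
\]
We call $\cS$ \emph{sparse} if all these heights are at most $2$; it is enough to check $J\in\cS$. Equivalently, there are disjoint sets $E(J)\subseteq J$, $J\in\cS$, with $|E(J)|\ge|J|/2$ \cite[Lemma 6.3]{LN}.

If $w$ has $A_1$ constant $Q$, the inequality
\begin{equation}\label{weak}
\lambda\,w(\{\AS f>\lambda\})\le K\int fw
\end{equation}
holds with $K\lesssim Q\log(e+Q)$ \cite{DLR}. Holmes Fay, Rey and \v Skreb \cite{HRS} found the exact Bellman function of the level sets when $f=\ind_E$ and $w=1$. They asked whether the logarithm in the weighted estimate is needed for characteristic functions. Here we extend their Bellman function from $Q=1$ to all $Q\ge1$.

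Call a pair $(\cS,w)$ \emph{admissible} if $\cS$ is sparse, $w\ge 0$, $\int_Iw=1$, and
\[
\langle w\rangle_J\le Q\essinf_Jw\qquad\text{for all }J\in\cS\cup\{I\}.
\]
The function we want to compute is
\begin{equation}\label{defB}
\BB_Q(x,A,\lambda)=\sup\big\{w(\{\AS\ind_E>\lambda\}):\ (\cS,w)\text{ admissible},\ w(E)\le x,\ A(\cS)\le A\big\}.
\end{equation}
One obtains the same function by using dyadic cubes in $[0,1)^d$ and weights of ordinary dyadic $A_1$ constant at most $Q$, and taking the supremum over $d$ (Lemma \ref{cubes} and Section \ref{proofA}). So $\BB_Q$ is the best dimension-free bound. The function $\BB_1$ is that of \cite{HRS}, made right-continuous in $\lambda$.

Throughout we write
\[
\beta=1-\frac1Q,\qquad \rho=1-\frac1{2Q}=e^{-\theta}.
\]
A useful example is the standard extremal dyadic $A_1$ weight (compare \cite{Me})
\begin{equation}\label{wm}
w_m=\frac{(2\rho)^j}{Q}\ \text{ on }[2^{-j-1},2^{-j}),\quad 0\le j<m,\qquad w_m=(2\rho)^m\ \text{ on }[0,2^{-m}).
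\end{equation}
Its dyadic $A_1$ constant is at most $Q$, and $w_m([0,2^{-j}))=\rho^j$ for $j\le m$. This suggests that the unweighted decay $2^{-\lambda}$ should become $\rho^\lambda$. The following consequence of our theorems confirms this, and shows at which levels the logarithm is present.

\begin{corollary*}
Let $\kappa_Q(\lambda)$ be the best constant in $w(\{\AS\ind_E>\lambda\})\le\kappa\,w(E)$ for admissible pairs. Then, with absolute constants,
\[
\kappa_Q(\lambda)\asymp\frac{1}{\rho^{-\lambda}-1}\,\log\Big(2+\frac{Q}{1+\lambda}\Big)\qquad(Q\ge1,\ \lambda>0).
\]
\end{corollary*}

We describe $\BB_Q$ through its Legendre transform in $x$. For $t\ge0$ and a bounded function $M$ on $[0,\infty)$, put
\begin{equation}\label{defT}
\cT_{t,A}M(\lambda)=\sup\Big\{|\{X>\lambda\}|+\beta\int_{\{X\le\lambda\}}M(\lambda-X)-\frac tQ|E|\Big\},\qquad X=\AS\ind_E.
\end{equation}
The supremum is over $E\subseteq I$ and finite sparse $\cS$ with $A(\cS)\le A$. No weight appears in it. The operator $\cT_{t,2}$ is a contraction, and we denote its fixed point by $M_t$.

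For small levels the supremum can be evaluated. Let $c_k=1/(3\cdot2^k-1)$, and let $\bfm$ be the unique bounded function on $[0,\infty)$ with
\begin{equation}\label{scalar}
\bfm(t)=\sup_{k\ge0}\Big\{2^{-k}-\frac{c_kt}{Q}+\beta\sum_{j=1}^k2^{-j}\,\bfm\big(t-(2^j-1)c_kt\big)\Big\}.
\end{equation}
Our candidate is
\[
\mathbf B_Q(x,A,\lambda)=\inf_{t\ge0}\Big(\frac{tx}\lambda+\bfm_A(t)\Big),\qquad
\bfm_A(t)=\max\Big\{p_0\beta\bfm(t)+p_1\Big(1-\frac tQ\Big)+p_2\bfm(t)\Big\},
\]
where the maximum is over probability vectors $(p_0,p_1,p_2)$ with $p_1+2p_2\le A$. When $Q=1$ the sum in \eqref{scalar} disappears, and $\mathbf B_1(\cdot,2,\lambda)$ interpolates the points $(c_k\lambda,2^{-k})$ linearly, as in \cite{HRS}.

\begin{TheoremLetter}\label{A}
Let $Q\ge1$, $x>0$, $0<A\le2$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] $\BB_Q(x,A,\lambda)=\inf_{t\ge0}\big(tx+\cT_{t,A}M_t(\lambda)\big)$.
\item[(ii)] $\BB_Q\le\mathbf B_Q$, with equality if $\lambda<1$, or if $A=2$ and $\lambda<2$.
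\item[(iii)] If $\ind_E$ is replaced in \eqref{defB} by an arbitrary $f\ge0$ with $\int fw\le x$, the supremum equals $\mathbf B_Q(x,A,\lambda)$ for every $\lambda>0$.
\end{enumerate}
\end{TheoremLetter}

Let $K(Q)$ be the best constant in \eqref{weak} for admissible pairs and $f=\ind_E$. Let $K_1(Q)\le K(Q)$ be the best constant when $w$ must satisfy the $A_1$ condition on all dyadic subintervals of $I$. Neither changes if all $f\ge0$ are allowed. With $\{s\}$ the fractional part of $s$, set
\[
\sigma(s)=1+\{s\}-2^{\{s\}},\qquad
\omega(n)=\log_2\frac23+\int_0^1\sigma\Big(\log_2\frac{3(1-\tau)}{\tau}-n\Big)\,d\tau.
\]

\begin{TheoremLetter}\label{B}
For every $Q\ge1$, $K(Q)$ is the first zero of $\bfm$. As $Q\to\infty$,
\[
K(Q)=Q\log_2Q+Q\,\omega(\log_2Q)+o(Q),\qquad K_1(Q)=Q\log_2Q+O(Q).
\]
The function $\omega$ is $1$-periodic and non-constant, with mean $\frac52-\log_2(3e)$.
\end{TheoremLetter}

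Finally, at all levels $\BB_Q$ is given by one explicit function, up to a bounded shift of $\lambda$. Put
\[
\ell(u)=\max_{k\ge0}\frac{k+2}{1+2^ku},\qquad L(a)=\int_0^a\ell(u)\,du,\qquad
\mathbf b(x,s)=\inf_{a>0}\frac{x+\varphi(L(a)-s)}{a},
\]
where $k$ is an integer, $\varphi=L^{-1}$ on $[0,\infty)$, and $\varphi=0$ on $(-\infty,0)$.

\begin{TheoremLetter}\label{C}
There is an absolute constant $C$ such that, for all $Q\ge1$ and $x,\lambda>0$,
\[
\mathbf b\big(x,2\theta(\lambda+C)\big)\le\BB_Q(x,2,\lambda)\le\mathbf b\big(x,2\theta(\lambda-C)\big).
\]
If $Q\ge2$, the same bounds hold for $\BB_Q(x,A,\lambda)$ and every $0<A\le2$.
\end{TheoremLetter}

These results have two limitations. For $Q>1$ and outside the equality range of Theorem \ref{A}(ii), the exact description of $\BB_Q$ is the one in (i), and we have no scalar equation like \eqref{scalar}. For ordinary dyadic $A_1$ weights on the line all our upper bounds apply, but the only sharpness we prove is the estimate for $K_1$.

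Theorem \ref{A} rests on two facts. First, the weighted problem is the unweighted problem repeated with discount factor $\beta$: after each round, a fraction $\beta$ of the weight is moved to very small intervals, where the construction starts again. Second, for small levels the extremizers of \cite{HRS} maximize every increasing convex function of $\min(\AS\ind_E,\lambda)$. Section 3 gives the lower bounds and Section 4 the upper bounds. Theorems \ref{B} and \ref{C} are proved in Sections 5 and 6.

The Carleson height variable, concatenation, the jump inequality and the chains of Section 3 are taken from \cite{HRS}; see also the earlier work \cite{RR}. The case $Q=1$ of Theorem \ref{A}(iii), including $K(1)=3$, is due to Holmes Fay, Pence, Small and Zhou \cite{HPSZ}, who also treat $\ell^r$ sums. The case $w=f=1$ with a general Carleson constant is solved in \cite{AHHM}.

For Calder\'on--Zygmund operators the bound $Q\log(e+Q)$ is due to \cite{LOP}. A logarithmic loss was found in \cite{NRVV}, and the order $Q\log Q$ was shown to be optimal for the Hilbert transform in \cite{LNO}. The mere necessity of the logarithm for sparse operators on characteristic functions can also be deduced from \cite{LNO}, sparse domination, and Lemma \ref{moon}, which is an argument in the style of Moon \cite{Mo}. Our proofs do not use \cite{LNO}. Iterating a basic block is a familiar way to build bad weights. The closest instance to ours is Os\k ekowski's example for the square function \cite{Os}, where the logarithm also comes from adding heavy-tailed contributions.

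\section{The weighted Bellman function setting}

The right-hand sides of \eqref{defT} and \eqref{scalar} define order-preserving $\beta$-contractions on the bounded functions on $[0,\infty)$. Iterating gives existence and uniqueness of $M_t$ and $\bfm$. It also gives the \emph{comparison principle}: the fixed point lies below every bounded supersolution and above every bounded subsolution. The value at a point depends only on values at that point and to its left, so comparison also works on any interval $[0,\lambda_0)$.

Both maps preserve the class of non-increasing functions with values in $[0,1]$; for non-negativity in \eqref{scalar}, let $k\to\infty$. The second map also preserves convexity. Hence $M_t$ and $\bfm$ lie in this class, and $\bfm$ is convex. Taking $k=0$ gives $\bfm(t)\ge1-t/(2Q)$, so
\begin{equation}\label{mprop}
\bfm(0)=1,\qquad 0\le-\bfm'\le\frac1{2Q},\qquad \bfm_2=\bfm.
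\end{equation}

By monotone convergence, it suffices to prove upper bounds for finite $\cS$. Call an admissible pair \emph{simple} if $\cS$ is finite and $w$ is constant on the dyadic intervals of some generation. Let $\BB_Q^0$ be the supremum \eqref{defB} over simple pairs, and for $\lambda\ge0$ set
\[
N_{t,A}(\lambda)=\sup\big\{w(\{\AS\ind_E>\lambda\})-t\,w(E):\ (\cS,w)\text{ simple},\ A(\cS)\le A\big\}.
\]
To \emph{concatenate} two configurations is to place rescaled copies of them on the two halves of $I$. This preserves admissibility, so the non-decreasing function $\BB^0_Q(\cdot,A,\lambda)$ is concave on $(0,\infty)$. Choosing for $t$ the slope of a supporting line at $x>0$, we get
\begin{equation}\label{dual}
\BB_Q^0(x,A,\lambda)=\inf_{t\ge0}\big(tx+N_{t,A}(\lambda)\big).
\end{equation}

\begin{lemma}\label{moon}
Let $\cS$ be finite, $w$ a weight, and $0\le f\le1$. There is a set $E$ with $\AS\ind_E=\AS f$ and $w(E)\le\int fw$.
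\end{lemma}
\begin{proof}
Take a dyadic generation finer than $\cS$. In each of its intervals $J$, let $E\cap J$ be a set of measure $\int_Jf$ on which $w$ is smallest.
\end{proof}

A general $f$ can be truncated, and then $f$ and $\lambda$ can be multiplied by a small constant. So for every weight the best constant in \eqref{weak} is the same for sets and for functions.

\begin{lemma}\label{cubes}
Every configuration on $[0,1)^d$ with dyadic $A_1$ constant at most $Q$ and $\int w=1$ gives an admissible one on $I$ with the same height, the same $w(E)$, and the same $w$-distribution of $\AS\ind_E$. For simple pairs the converse holds once $d$ is large.
\end{lemma}
\begin{proof}
For the first claim, identify the cubes of generation $j$ with the intervals of generation $dj$.

For the second, choose $d$ so that the members of $\cS$ are longer than $2^{-d}$ and $w$ is constant on the dyadic intervals of length $2^{-d}$. Each $J\in\cS\cup\{I\}$ is tiled by the maximal members of $\cS$ strictly inside it and by intervals of length $2^{-d}$. The relative lengths of the tiles are multiples of $2^{-d}$. Label $[0,1)^d$ by $I$. If a cube has label $J\in\cS\cup\{I\}$, label its $2^d$ children by the tiles of $J$, in proportion to their lengths. Select the cubes with labels in $\cS$. On a cube whose label has length $2^{-d}$, copy the value of $w$ and the density of $E$. Each labelled cube has the same averages and height as its label, and the weight is constant on every other dyadic cube.
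\end{proof}

\section{Constructing the candidate $\mathbf B_Q$}

To restart the construction on small intervals, we first need some room in the Carleson condition.

\begin{lemma}\label{thin}
Let $\cS$ be finite and sparse, $E\subseteq I$, and $\varepsilon=2^{-n}$. There are a finite $\cS'$ and a set $E'$ with
\[
|E'|=|E|,\qquad A(\cS')\le(1-\varepsilon)A(\cS),\qquad \sup_JA(\cS',J)\le2-\varepsilon,
\]
such that the distributions of $\AS\ind_E$ and $\mathcal A_{\cS'}\ind_{E'}$ differ by $O_{\cS}(\varepsilon)$ in total variation.
\end{lemma}
\begin{proof}
We use induction on the dyadic depth of $\cS$, changing nothing if $\cS$ is empty. Modify the restrictions to the two halves of $I$, concatenate them, and add $I$ if $I\in\cS$. In that case the halves had average height at most $1$, so the new height is at most $2-\varepsilon$. Now place copies of the result on all but one of the dyadic intervals of length $\varepsilon$. On the last one place a copy of $E$ and no intervals. The measure of the set is unchanged, and each level of the induction adds at most $\varepsilon$ to the total variation distance.
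\end{proof}

\begin{proposition}\label{lower}
For $0<A\le2$ we have $N_{t,A}\ge\cT_{t,A}M_t$.
\end{proposition}
\begin{proof}
It suffices to show $N_{t,A}\ge\cT_{t,A}N_{t,2}$, since the case $A=2$ then gives $N_{t,2}\ge M_t$ by comparison.

Fix $\lambda$ and a competitor $(\cS,E)$ in \eqref{defT}. By Lemma \ref{thin} we may assume that $A(\cS)<A$ and that all heights are at most $2-\varepsilon$. Let $J$ run over a dyadic generation finer than $\cS$, and let $X_J$ be the value of $X$ on $J$. If $X_J\le\lambda$, choose a near-extremizer $(\cS_J,w_J,E_J)$ for $N_{t,2}(\lambda-X_J)$. Otherwise take $(\emptyset,1,\emptyset)$.

Let $J'\subset J$ be dyadic with $|J'|=\delta|J|$. On $J'$ place a copy of $(\cS_J,w_J,E_J)$, with the weight multiplied by $\beta/\delta+1/Q\ge1$. On $J\setminus J'$ keep the set $E$ and put $w=1/Q$. Keep all intervals of $\cS$. Then $\langle w\rangle_J=1$ and $w\ge1/Q$, and the heights in $\cS\cup\{I\}$ grow by at most $2\delta$. So for small $\delta$ the new pair is simple and has height at most $A$.

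The densities of the set in the members of $\cS$ change by at most $\delta$. All the sparse sums involved take finitely many values, and the level sets are defined by strict inequalities. Hence for small $\delta$ the new level set contains $\{X>\lambda\}$ and the copies of the chosen level sets. Letting $\delta\to0$ gives
\[
N_{t,A}(\lambda)\ge|\{X>\lambda\}|-\frac tQ|E|+\beta\sum_{X_J\le\lambda}|J|\Big(w_J(\{\mathcal A_{\cS_J}\ind_{E_J}>\lambda-X_J\})-t\,w_J(E_J)\Big).\qedhere
\]
\end{proof}

Let $\cS_k$ be the chain formed by the intervals $[0,2^{-j})$, $0\le j\le k$, and the two halves of $[0,2^{-k})$. It is sparse, with height $2$. Define
\[
R_k=1-(2^j-1)c_k\ \text{ on }[2^{-j},2^{1-j}),\quad 1\le j\le k,\qquad R_k=0\ \text{ on }[0,2^{-k}).
\]
If $E\subseteq[0,2^{-k})$ is split equally between the two halves, summing a geometric series gives
\begin{equation}\label{chain}
\mathcal A_{\cS_k}\ind_E=\frac{|E|}{c_k}(1-R_k).
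\end{equation}
Directly from the definition,
\begin{equation}\label{Rk}
R_k\le R_{k+1},\qquad \int_I(1-R_k)=(k+2)c_k,\qquad 1-R_k(y)\le\frac{3c_k}{y}.
\end{equation}

\begin{proposition}\label{lower2}
We have $\cT_{t,A}M_t(\lambda)\ge\bfm_A(t\lambda)$ if $\lambda<1$, or if $A=2$ and $\lambda<2$.
\end{proposition}
\begin{proof}
Let $\widetilde M(\lambda)=\bfm(t\lambda)$ and $0\le\lambda<\lambda'\le2$. Since $2c_k\le2^{-k}$, we may take $|E|=c_k\lambda'$ in \eqref{chain}. Then $X>\lambda$ on $[0,2^{-k})$, and $\lambda-X\le\lambda R_k$ elsewhere. As $\lambda'\downarrow\lambda$ we find that $\cT_{t,2}\widetilde M(\lambda)$ is at least the $k$th term of \eqref{scalar} at $t\lambda$. Thus $\widetilde M$ is a subsolution on $[0,2)$, and $M_t\ge\widetilde M$ there.

If $\lambda<1$ we can also use $\cS=\{I\}$ with $|E|\downarrow\lambda$, which has height $1$ and value $1-t\lambda/Q$. The empty configuration has height $0$ and value at least $\beta\bfm(t\lambda)$. Repeated concatenation of the three types gives $\bfm_A(t\lambda)$.
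\end{proof}

\section{Verifying the main inequalities}

\subsection{The weighted main inequality}

\begin{proposition}\label{upper}
If $(\cS,w)$ is admissible and $A(\cS)\le A$, then
\[
w(\{\AS\ind_E>\lambda\})-t\,w(E)\le\cT_{t,A}M_t(\lambda).
\]
\end{proposition}
\begin{proof}
Assume $\cS$ is finite. Extend $M=M_t$ by $1$ to $(-\infty,0)$, and put
\[
X=\AS\ind_E,\qquad Z=\beta M(\lambda-X)+\frac1Q\ind_{\{X>\lambda\}}-\frac tQ\ind_E.
\]
For a dyadic interval $J$ define
\[
\lambda_J=\lambda-\sum_{P\in\cS,\ P\supsetneq J}\langle\ind_E\rangle_P,\qquad
W_J=\max\{\langle w\rangle_P:\ P\in\cS\cup\{I\},\ P\supseteq J\}.
\]
We have $\langle Z\rangle_J\le M(\lambda_J)$. For $\lambda_J\ge0$ this is the fixed point equation applied inside $J$, and for $\lambda_J<0$ it is trivial. Set
\[
B_J=\langle w\rangle_JM(\lambda_J)-W_J\big(M(\lambda_J)-\langle Z\rangle_J\big).
\]
The children $J_\pm$ of $J$ share a value $\lambda'=\lambda_{J_\pm}\le\lambda_J$, and $W_{J_\pm}\ge W_J$. Therefore
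\[
\frac{B_{J_-}+B_{J_+}}2\le W_J\langle Z\rangle_J-\big(W_J-\langle w\rangle_J\big)M(\lambda')\le B_J.
\]
For the last step, if $J\notin\cS$ then $\lambda'=\lambda_J$. If $J\in\cS$, then $W_J\ge\langle w\rangle_J$ and $M(\lambda')\ge M(\lambda_J)$.

Now let $J$ belong to a generation finer than $\cS$. On $J$ we have $\lambda_J=\lambda-X$, $W_J\le Qw$ a.e., and
\[
M(\lambda_J)-Z=\frac1Q\big(M(\lambda_J)-\ind_{\{X>\lambda\}}+t\ind_E\big)\ge0.
\]
Hence $B_J\ge\langle w(\ind_{\{X>\lambda\}}-t\ind_E)\rangle_J$. Summing over this generation gives
\[
w(\{X>\lambda\})-t\,w(E)\le B_I=\int_IZ\le\cT_{t,A}M_t(\lambda).\qedhere
\]
\end{proof}

\subsection{The jump inequality for convex gains}

Let $\Psi:\mathbb R\to\mathbb R$ be bounded, non-increasing, constant on $(-\infty,0]$, and convex on $[0,\infty)$. It may jump at $0$. Consider the triples
\[
F_k=(c_k,2,\text{law of }R_k)\quad(k\ge0),\qquad G_0=(1,1,\delta_0),\qquad G_\infty=(0,0,\delta_1).
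\]
A \emph{mixture} is a finite convex combination $(c,a,\nu)$ of these. For $x\ge0$, $0\le A\le2$ and $\lambda>0$, let
\[
U(x,A,\lambda)=\sup\Big\{\int\Psi(\lambda r)\,d\nu(r):\ (c,a,\nu)\text{ a mixture},\ c\lambda\le x,\ a\le A\Big\}.
\]
For $\lambda\le0$ put $U=\Psi(0)$. Clearly $U$ is concave in $(x,A)$, and $U\ge\Psi(\lambda)$.

\begin{theorem}\label{convex}
For finite sparse $\cS$ and integrable $f\ge0$,
\[
\int_I\Psi(\lambda-\AS f)\le U\big(\langle f\rangle_I,A(\cS),\lambda\big).
\]
\end{theorem}
\begin{proof}
By concavity and induction on the depth of $\cS$, it is enough to prove the jump inequality
\begin{equation}\label{jump}
U(x,A+1,\lambda+x)\ge U(x,A,\lambda),\qquad 0\le A\le1.
\end{equation}
If $\lambda\le0$, the left side equals $\Psi(0)$; use $G_0$ when $\lambda+x>0$. So let $\lambda>0$.

For $1\le k<\infty$ put $G_k=\frac12(F_{k-1}+G_\infty)$. For $0\le k\le\infty$ denote the first and third entries of $G_k$ by $g_k$ and $\nu_k$. The numbers $g_k=1/(3\cdot2^k-2)$ decrease with $k$, and the measures $\nu_k$ increase stochastically by \eqref{Rk}. For finite $k$ we have $c_k=g_k/(1+g_k)$. Moreover, the law of $R_k$ is the image of $\nu_k$ under $r\mapsto r/(1+g_k)$, because the non-zero values of $R_k$ are $(3\cdot2^k-2^j)c_k$.

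Take a mixture with $c\lambda\le x$ and $a\le A$. Since $a\le1$, the coefficient of $G_\infty$ is at least the sum of the coefficients of the $F_k$. So the mixture can be written as $\sum_{0\le k\le\infty}p_kG_k$ with $p_\infty=1-a$.

\smallskip
\emph{Case 1: $x\le a\lambda$.} Move mass from the $G_k$, $1\le k<\infty$, to $G_0$ until $c\lambda=x$. This keeps $a$ and does not decrease $\int\Psi(\lambda r)\,d\nu$. Put $u_k=(1+g_k)/(1+c)$, so that $\sum p_ku_k=1$, and form the new mixture
\[
p_\infty u_\infty G_\infty+\sum_{k<\infty}p_ku_kF_k.
\]
Its first entry is $c/(1+c)=x/(\lambda+x)$. Its second entry is $2(a+c)/(1+c)$, which is at most $a+1$ because $(1-a)(1-c)\ge0$. Therefore
\[
U(x,a+1,\lambda+x)\ge\sum_kp_k\int u_k\Psi\Big(\frac{\lambda r}{u_k}\Big)\,d\nu_k(r).
\]
Let $\eta(s)=\Psi(s)-s\Psi'(s+)$ for $s>0$, and $\eta(0)=\Psi(0)$. By convexity $\eta$ is non-increasing, and $u\Psi(s/u)\ge\Psi(s)+(u-1)\eta(s)$. So the last sum is at least
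\[
\int\Psi(\lambda r)\,d\nu(r)+\sum_kp_k(u_k-1)\int\eta(\lambda r)\,d\nu_k(r).
\]
Both $u_k$ and $\int\eta(\lambda r)\,d\nu_k$ are non-increasing in $k$. By Chebyshev's sum inequality the second term is non-negative.

\smallskip
\emph{Case 2: $x>a\lambda$.} Put $\mu=\lambda+x$. The value of the mixture is at most $a\Psi(0)+(1-a)\Psi(\lambda)$, so it suffices to prove
\[
U(\xi,a+1,\mu)\ge a\Psi(0)+(1-a)\Psi(\mu-\xi)\qquad\text{for }\frac{a\mu}{1+a}\le\xi\le\mu.
\]
At the left endpoint this is Case 1 for the mixture $aG_0+(1-a)G_\infty$. At the right endpoint both sides equal $\Psi(0)$. The left side is concave in $\xi$ and the right side is convex, so \eqref{jump} follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{proofA}

Propositions \ref{lower} and \ref{upper}, together with \eqref{dual}, give (i). They also give $\BB_Q=\BB_Q^0$, so Lemma \ref{cubes} yields the dimension-free interpretation stated in the introduction, and
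\begin{equation}\label{Mt}
M_t(\lambda)=\sup\big\{w(\{\AS\ind_E>\lambda\})-t\,w(E):\ (\cS,w)\text{ admissible}\big\}.
\end{equation}

For (ii), let $\widetilde M(\lambda)=\bfm(t\lambda)$. Apply Theorem \ref{convex} with $\Psi=1$ on $(-\infty,0]$ and $\Psi=\beta\widetilde M$ on $(0,\infty)$. The quantity $\int\Psi(\lambda r)\,d\nu-t\lambda c/Q$ is affine in the mixture. It equals $\beta\bfm(t\lambda)$ for $G_\infty$, it equals $1-t\lambda/Q$ for $G_0$, and for $F_k$ it is the $k$th term of \eqref{scalar} at $t\lambda$. Hence
\[
\cT_{t,A}\widetilde M(\lambda)\le\bfm_A(t\lambda)\qquad(\lambda>0).
\]
Also $\cT_{t,2}\widetilde M(0)\le1=\widetilde M(0)$. By comparison $M_t\le\widetilde M$, and so $\cT_{t,A}M_t(\lambda)\le\bfm_A(t\lambda)$. With (i) and Proposition \ref{lower2} this proves (ii), and also
\begin{equation}\label{Mm}
M_t(\lambda)\le\bfm(t\lambda),\quad\text{with equality for }\lambda<2.
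\end{equation}

Both $\mathbf B_Q$ and the supremum in (iii) are unchanged when $x$ and $\lambda$ are multiplied by the same constant. So (iii) follows from (ii), truncation, and Lemma \ref{moon}. \qed

\section{Computing the best constant}

In this section we prove Theorem \ref{B}. By \eqref{Mt}, inequality \eqref{weak} holds for all sets exactly when $M_{K/\lambda}(\lambda)=0$ for all $\lambda$. By \eqref{Mm} this means $\bfm(K)=0$. So $K(Q)$ is the first zero of $\bfm$. It is finite for large $Q$ by Section \ref{ub}, and hence for all $Q$, since it is non-decreasing in $Q$.

Put $n=\log_2Q$ and
\[
\chi(u)=\max_{k\in\mathbb Z}(k+2-2^ku),\qquad u(\tau)=\frac{3(1-\tau)}{Q\tau},\qquad b_0(\tau)=\chi(u(\tau))-n.
\]
The maximum is attained when $1\le2^ku<2$. Hence $\chi(u)=1-\log_2u+\sigma(\log_2u)$ and $1\le-u\chi'(u)\le2$. Consequently
\begin{equation}\label{b0}
\int_0^1b_0=\omega(n),\qquad b_0(\tau)=\log_2\frac{\tau}{1-\tau}+O(1),\qquad 0\le b_0'(\tau)\le\frac2{\tau(1-\tau)}.
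\end{equation}

The mean of $\sigma$ is $\frac32-\log_2e$, which gives the mean of $\omega$. The first Fourier coefficient of $\sigma$ is $\frac{1}{2\pi i-\log2}-\frac1{2\pi i}\ne0$. In modulus, that of $\omega$ is this number times
\[
\int_0^1\Big(\frac{1-\tau}\tau\Big)^{i\xi}d\tau=\frac{\pi\xi}{\sinh\pi\xi},\qquad\xi=\frac{2\pi}{\log2}.
\]
So $\omega$ is not constant.

\subsection{The lower bound}

Let $K=K(Q)$ and $D=-\bfm'$. By \eqref{scalar}, convexity and \eqref{Rk}, for a.e.\ $t$ and all $k\ge0$,
\[
\bfm(t)\ge\beta\int_I\bfm(tR_k)-\frac{c_kt}Q\ge\beta\bfm(t)+\beta(k+2)c_kt\,D(t)-\frac{c_kt}Q.
\]
Put $t=K\tau$. Convexity gives $\bfm(K\tau)\le1-\tau$, and $1/c_k\le3\cdot2^k$. Therefore
\[
K\,D(K\tau)\le\frac{K/Q+2^ku(\tau)}{\beta(k+2)}.
\]
Fix $\varepsilon>0$ and suppose $K/Q\le n+\omega(n)-\varepsilon$ with $n$ large. For $n^{-3}\le\tau\le1-n^{-3}$, take the $k$ which attains $\chi(u(\tau))$. Then $k+2=n+b_0(\tau)+2^ku(\tau)=n+O(\log n)$, so
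\[
K\,D(K\tau)\le1+\frac{\omega(n)-\varepsilon-b_0(\tau)}n+O\Big(\frac{\log^2n}{n^2}\Big).
\]
For the remaining $\tau$, \eqref{mprop} gives $KD=O(n)$. Integrating,
\[
1=\int_0^1K\,D(K\tau)\,d\tau\le1-\frac\varepsilon n+O\Big(\frac{\log^2n}{n^2}\Big).
\]
This is false for large $n$. Hence $K/Q\ge n+\omega(n)-o(1)$.

\subsection{The upper bound}\label{ub}

Fix $0<\varepsilon<1/2$. In this subsection constants may depend on $\varepsilon$, and $n$ is large. Define
\[
z=(1-\tau)^{-1/2},\qquad b(\tau)=b_0(\max(\tau,\varepsilon))+\varepsilon z,\qquad p=\frac1{n+b},\qquad T=\frac Q\beta\Big(n+\int_0^1b\Big).
\]
By \eqref{b0} we have $|b|\le Cz$, $0\le b'\le Cz^3$, and $n+b\asymp n+z$. Let
\[
N(T\tau)=\frac TQ\int_\tau^1p\quad(0\le\tau\le1),\qquad N(t)=0\quad(t\ge T).
\]
Jensen's inequality gives $\beta N(0)\ge1$. We claim that for all $k\ge0$ and $t\ge0$,
\begin{equation}\label{super}
Q\Big(\int_IN(tR_k)-N(t)\Big)-c_kt\le N(t).
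\end{equation}
Given this, the $k$th term of \eqref{scalar} for $N$ is at most $\beta\int_I N(tR_k)-c_kt/Q\le N(t)$. By comparison $\bfm\le N$, and so $K(Q)\le T$. As $\varepsilon\to0$ we have $\int_0^1b-\omega(n)\to0$ uniformly in $n$, which gives the upper bound.

For $t\ge T$ the left side of \eqref{super} is non-increasing in $t$. By continuity we may therefore assume $t=T\tau$ with $0<\tau<1$. By \eqref{Rk},
\[
Q\Big(\int_IN(tR_k)-N(t)\Big)=T\int_0^\tau p(\tau-s)\,|\{\tau(1-R_k)>s\}|\,ds\le c_kt\,p(\tau)\,(k+2+\mathcal E),
\]
where
\[
\mathcal E=3\int_0^\tau\frac{b(\tau)-b(\tau-s)}{n+b(\tau-s)}\,\frac{ds}s.
\]
For $s\le z^{-2}$ the numerator is at most $Csz^3$. For $s>z^{-2}$ it is at most $Cz$, and the denominator is at least $c(n+s^{-1/2})$. Thus
\[
\mathcal E\le\frac{Cz}n+Cz\int_0^1\frac{ds}{s(n+s^{-1/2})}\le\frac{Cz\log n}n\le\frac{\varepsilon z}2.
\]
So the left side of \eqref{super} is at most $c_kt\,p(\tau)\Delta$, where $\Delta=k+2-n-b(\tau)+\varepsilon z/2$.

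We may assume $\Delta>0$. Then $k\ge n-C$, so $3\cdot2^kc_k\le1+C/Q$. Put $\Gamma=1+\varepsilon z/4$ and $u=u(\tau)$. Since $-u\chi'\le2$,
\[
k+2-\frac{2^ku}\Gamma\le\chi\Big(\frac u\Gamma\Big)\le\chi(u)+2\log\Gamma\le n+b_0(\tau)+\frac{\varepsilon z}2.
\]
As $b\ge b_0+\varepsilon z$, this gives $\Delta\le2^ku/\Gamma$. Hence
\[
c_kt\,p(\tau)\Delta\le\frac TQ(1-\tau)p(\tau)\,\frac{1+C/Q}{1+\varepsilon z/4}.
\]
On the other hand, the average of $b$ over $(\tau,1)$ is at most $b(\tau)+Cz$. By Jensen's inequality,
\[
N(t)\ge\frac TQ(1-\tau)p(\tau)\,\frac1{1+Cz/n}.
\]
Since $z\ge1$, these two bounds give \eqref{super} for large $n$.

\subsection{Dyadic $A_1$ weights on the line}

It remains to show $K_1(Q)\ge Q(n-C)$. Let
\[
\mu(t)=\sup\Big\{w(\{\AS f\ge1\})-t\int fw\Big\},
\]
over sparse $\cS$, functions $f\ge0$, and weights of integral $1$ with dyadic $A_1$ constant at most $Q$. Then $\mu$ is convex, $0\le\mu\le1$, and $\mu(K_1)=0$ by Lemma \ref{moon}. At level $r>0$ in place of $1$, the supremum is $\mu(tr)$.

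Fix $k\ge0$ and let $\cG_0=\{I\}$. For $j<k$, split each member of $\cG_j$ into $2^{j+2}$ equal intervals. Put $2^{j+1}-1$ of them in $\cG_{j+1}$, and call the others \emph{free of type $j$}. The union $\Omega_j$ of $\cG_j$ has measure $\asymp2^{-j}$. Set
\[
c=\Big(\sum_{j=0}^k\frac1{|\Omega_j|}\Big)^{-1}\asymp2^{-k},\qquad Y=c\sum_{j=0}^k\frac{\ind_{\Omega_j}}{|\Omega_j|}.
\]
Then $\int Y=(k+1)c$, $Y=1$ on $\Omega_k$, and $Y<1$ elsewhere.

On each member of $\cG_k$ place a copy of the weight $w_1$ from \eqref{wm}. Spread a mass $c$ of $f$ uniformly over the right halves of these intervals, where $w=1/Q$. Select all intervals of $\cG_0,\dots,\cG_k$; they contribute at least $Y$ to $\AS f$. On each free interval of type $j$ place a copy of $w_{j+2}$. On its leftmost subinterval of relative length $2^{-j-2}$, replace the constant weight by a near-extremizer for the level $1-Y$, with its own collection and function, and with the weight multiplied by $(2\rho)^{j+2}$.

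The resulting weight has dyadic $A_1$ constant at most $Q$. By downward induction, the height in a member of $\cG_j$, $j<k$, is at most $1+2(\frac12-2^{-j-2})+2\cdot2^{-j-2}=2$. The inserted configuration carries a fraction $\rho^{j+2}\ge1-(j+2)/(2Q)$ of the weight of its free interval. Since $\sum(j+2)2^{-j}<\infty$,
\[
\mu(t)\ge\int_I\mu(t(1-Y))-\frac CQ-\frac{ct}Q.
\]
For $k=0$ the construction gives $\mu(t)\ge1-t/Q$. By convexity, for a.e.\ $t$ and every $k\ge0$,
\[
-\mu'(t)\le\frac1Q\min\Big(1,\ \frac{1+C2^k/t}{k+1}\Big).
\]
Put $t=K_1\tau$, and choose $k=\lfloor n+\log_2\tau\rfloor$ when $\tau\ge n^{-3}$. For large $n$, integration gives
\[
1\le\frac{K_1}{Qn^3}+\Big(\frac{K_1}Q+C\Big)\int_{n^{-3}}^1\frac{d\tau}{n+\log_2\tau}\le\Big(\frac{K_1}Q+C\Big)\Big(\frac1n+\frac C{n^2}\Big).
\]
Thus $K_1/Q\ge n-O(1)$, and Theorem \ref{B} is proved. \qed

\section{Estimating $\BB_Q$ at all levels}

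Put $Q^*=1/(2\theta)$, so that $Q-\frac12\le Q^*\le Q$. In the definition of $\ell$, the term $k+1$ is at least the term $k$ exactly when $u\le u_k:=2^{-k}/(k+1)$. So $\ell(u)=2/(1+u)$ for $u\ge1$. On $[u_k,u_{k-1}]$, $k\ge1$, the term $k$ is the largest, $k\le\ell\le k+1$, and $2^ku\le2/k$. It follows that
\begin{equation}\label{ell}
u|\ell'(u)|\le6,\qquad \ell(u)\asymp\Lambda(u):=\log\frac{500}u\quad(0<u\le7).
\end{equation}
Also $u\ell(u)\le2$, and hence
\begin{equation}\label{betashift}
Q\big(L(v)-L(\beta v)\big)\le4\qquad(Q\ge2,\ v\ge0).
\end{equation}

For $a>0$ let $V_a=aM_{1/a}$. This is the bounded solution of
\begin{equation}\label{Va}
V_a(\lambda)=\sup\Big\{a|\{X>\lambda\}|+\beta\int_{\{X\le\lambda\}}V_a(\lambda-X)-\frac{|E|}Q\Big\}.
\end{equation}

\begin{proposition}\label{shift}
There is an absolute $C$ such that $v=V_a(\lambda)$ satisfies
\[
Q^*\big(L(a)-L(v)\big)\le\lambda+C,\qquad\text{and, if }v>0,\qquad Q^*\big(L(a)-L(v)\big)\ge\lambda-C.
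\]
\end{proposition}

\subsection{The first inequality}

Let $m=\lceil\lambda\rceil+1$, $w=w_m$, $E=[2^{-m},1)$, and $\cS=\{[0,2^{-j}):0\le j<m\}$. On $[0,2^{-m})$ we have $\AS\ind_E=m-1+2^{-m}>\lambda$. By \eqref{Mt},
\begin{equation}\label{l1}
1+V_a(\lambda)\ge(1+a)\rho^{\lambda+2}.
\end{equation}
Equivalently, $2Q^*\log\frac{1+a}{1+v}\le\lambda+2$. This proves the first inequality if $v\ge1$ or $Q\le2$.

Let $Q\ge2$. The function $N(\lambda)=\varphi\big(L(a)-\frac{\lambda+3}{Q-1}\big)$ is convex on $\mathbb R$, and $N\le a$ on $[-3,\infty)$. Suppose $u=N(\lambda)>0$, and let $k$ attain $\ell(u)$. For $\cS_k$ and $E=[0,2^{-k})$ we have $X<3$ and $\int X=(k+2)2^{-k}$. So the right side of \eqref{Va}, with $N$ in place of $V_a$, is at least
\[
\beta\int_IN(\lambda-X)-\frac{2^{-k}}Q\ge\beta u+\frac{(k+2)2^{-k}}{Q\ell(u)}-\frac{2^{-k}}Q=u.
\]
Thus $N$ is a subsolution, and
\begin{equation}\label{l2}
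(Q-1)\big(L(a)-L(V_a(\lambda))\big)\le\lambda+3.
\end{equation}
This settles the case $a\le3$.

Finally, let $a>3$ and $v<1$. Define $\lambda_0\ge0$ by $(1+a)\rho^{\lambda_0+2}=2$, that is, $Q^*(L(a)-L(1))=\lambda_0+2$. By \eqref{l1}, $V_a\ge1$ on $[0,\lambda_0]$. Hence $\lambda>\lambda_0$, and $V_a(\lambda_0+\cdot)$ is a supersolution of \eqref{Va} with $\beta$ in place of $a$. So $v\ge V_\beta(\lambda-\lambda_0)$, and \eqref{l2} gives
\[
(Q-1)\big(L(\beta)-L(v)\big)\le\lambda-\lambda_0+3.
\]
By \eqref{betashift}, $Q^*(L(1)-L(v))\le\lambda-\lambda_0+C$. Adding the identity that defines $\lambda_0$ finishes the proof.

\subsection{The second inequality}

We begin with a standard tail estimate.

\begin{lemma}\label{tail}
Let $(\cS,w)$ be admissible, $H=\AS1$ and $X=\AS\ind_E$. For integers $j\ge0$ and real $\lambda\ge1$,
\[
\int(H-j)_+\,w\le2Q\rho^j,\qquad w(\{X>\lambda\})\le8QK(Q)\rho^\lambda w(E).
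\]
\end{lemma}
\begin{proof}
For $J\in\cS$ we have $w(J)\le2Q\,w(E(J))$, and the sets $E(J)$ are disjoint. So $T_j=\int(H-j)_+w$ satisfies $T_0\le2Q$ and
\[
T_j\le2Q\,w(\{H>j\})=2Q(T_j-T_{j+1}).
\]
This gives the first bound. For the second, take the maximal $J\in\cS$ with $\sum_{P\in\cS,\,P\supseteq J}\langle\ind_E\rangle_P>1$. Their total weight is at most $K(Q)w(E)$. On such a $J$ we have $X\le1+H_J$, where $H_J$ counts the members of $\cS$ contained in $J$. The first bound, applied in $J$, gives $w(\{H_J>\lambda-1\})\le2Q\rho^{\lambda-2}w(J)$.
\end{proof}

Let $Q_0$ be a large absolute constant, chosen below. If $Q\le Q_0$ and $\lambda\ge1$, the lemma and \eqref{Mt} give $v\le(a\rho^{\lambda-C}-1)_+$. Since $\ell(u)\ge2/(1+u)$, the second inequality follows. For $\lambda<1$ it is trivial. From now on let $Q>Q_0$.

We need three unweighted bounds for $X=\AS\ind_E$:
\begin{gather}
|\{X>r\}|\le C|E|\,r^{-1}2^{-r/2}\quad(r>0),\label{x1}\\
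\int X\le\ell(u)(u+|E|)\quad(u>0),\label{x2}\\
\beta\int e^{\theta X}\le1-\beta\theta(1-|E|).\label{x3}
\end{gather}
The first follows from \eqref{weak} and Lemma \ref{tail} with $A_1$ constant $1$. The same lemma gives $\int(H-k)_+\le2^{1-k}$, so
\[
\int X=\int_EH\le k|E|+2^{1-k}.
\]
Choose $k\ge1$ with $2^{-k}\le|E|\le2^{1-k}$. At either endpoint $2^{-i}$ this linear bound equals $(i+2)2^{-i}\le\ell(u)(u+2^{-i})$, which proves \eqref{x2}.

For \eqref{x3}, let $\zeta$ be a random variable equal to $j$ with probability $2^{-j}$, $j\ge1$. Then $\mathbb E(\zeta-k)_+=2^{1-k}$ and $\mathbb Ee^{\theta\zeta}=1/\beta$. On the non-negative integers, the increasing convex function $\Phi(r)=e^{\theta r}-1-\theta r$ is a non-negative combination of the functions $(r-k)_+$. Hence
\[
\int\Phi(X)\le\int\Phi(H)\le\mathbb E\Phi(\zeta)=\frac1\beta-1-2\theta.
\]
Together with $\int X\le|E|+1$, this is \eqref{x3}.

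We now build a supersolution. For a large absolute constant $C_0$ let
\[
h(u)=C_0\Big(\frac1{u\Lambda(u)^2}+\frac{\sqrt{Q/u}}{1+Qu}\Big)\ind_{(0,7]}(u),\qquad\gamma=\frac1{Q^*\ell+h}.
\]
Then $\int h\le4C_0$. Let $\psi$ be the inverse of $u\mapsto\int_0^u1/\gamma$, extended by $0$ to $(-\infty,0)$. It is convex, and $\psi'=\gamma(\psi)\le\theta(1+\psi)$. We claim that for all $s$, all $E$ and all finite sparse $\cS$,
\begin{equation}\label{psi}
\beta\int_I\psi(s+X)\le\psi(s)+\frac{|E|}Q.
\end{equation}
Assume this, and choose $s_0$ with $\beta\psi(s_0)=a$. Then $\psi(s_0-\cdot)$ is a supersolution of \eqref{Va}, so $v\le\psi(s_0-\lambda)$. If $v>0$, this gives
\[
Q^*L(v)\le s_0-\lambda\le Q^*L(a/\beta)+4C_0-\lambda,
\]
and \eqref{betashift} yields the second inequality.

To prove \eqref{psi} we may assume $u=\psi(s)>0$, since the case $s\le0$ follows by monotonicity and letting $s\downarrow0$. Note that $1+\psi(s+r)\le(1+u)e^{\theta r}$ for $r\ge0$.

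\smallskip
\emph{Case 1: $u\ge3$.} Here $(1+u)\beta\theta\ge1/Q$, so \eqref{x3} gives
\[
\beta\int\psi(s+X)\le u+\frac1Q-(1+u)\beta\theta(1-|E|)\le u+\frac{|E|}Q.
\]

\smallskip
\emph{Case 2: $u<3$.} For $0<y<7$ we have $\Lambda(y)\ge4$, and so $\frac12\le-yh'(y)/h(y)\le\frac32$. Hence $h/\Lambda$ is decreasing on $(0,7)$, and it is at least $cC_0$ there. By \eqref{ell}, $\gamma h\asymp(1+Q\Lambda/h)^{-1}$. So, for large $C_0$,
\begin{equation}\label{gh}
h(u)\ge\ell(u),\qquad \frac cQ\le(\gamma h)(y)\le C(\gamma h)(u)\quad(u\le y<7).
\end{equation}
Here and below, $c$ and $C$ do not depend on $C_0$. At a.e.\ point where $\psi=y\in(0,7)$,
\[
Q\psi''=Q\gamma^3\big(Q^*|\ell'|+|h'|\big)\le C\gamma\Big(\frac1{y\Lambda^2}+\frac{Q\gamma^2}y\,h\Big).
\]
The first term in the bracket is at most $h/C_0$. If $y\le1/Q$, then $\gamma\le1/h$ gives $Q\gamma^2/y\le4/C_0^2$. If $y\ge1/Q$, then $Q\gamma^2/y\le C/(Qy\Lambda^2)\le C/\log^2Q$. Therefore
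\[
Q\psi''\le C\delta\,(\gamma h)(y),\qquad\delta=\frac1{C_0}+\frac1{\log^2Q}.
\]
For $0\le r\le Q/2$ we have $\psi(s+r)<4e^{1/2}<7$. By \eqref{gh}, it follows that $Q(\psi'(s+r)-\psi'(s))\le C\delta r\,(\gamma h)(u)$. For larger $r$ we use $Q\psi'(s+r)\le4e^{r/Q}$. By \eqref{x1} and \eqref{gh},
\[
Q\int_0^\infty\big(\psi'(s+r)-\psi'(s)\big)|\{X>r\}|\,dr\le C|E|\big(\delta\,(\gamma h)(u)+e^{-cQ}\big)\le\frac{|E|}2(\gamma h)(u),
\]
once $C_0$ and $Q_0$ are large enough. Combining this with \eqref{x2},
\[
Q\Big(\int\psi(s+X)-u\Big)\le(u+|E|)\,\gamma(u)\Big(Q\ell(u)+\frac{h(u)}2\Big)\le u+|E|.
\]
The last step uses $Q-Q^*\le\frac12$ and $\ell(u)\le h(u)$. This implies \eqref{psi} and completes the proof of Proposition \ref{shift}. \qed

\subsection{Proofs of Theorem \ref{C} and the Corollary}

Proposition \ref{shift} says that
\begin{equation}\label{final}
\varphi\big(L(a)-2\theta(\lambda+C)\big)\le V_a(\lambda)\le\varphi\big(L(a)-2\theta(\lambda-C)\big).
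\end{equation}
Since $M_t\le M_0$, Theorem \ref{A}(i) gives $\BB_Q(x,2,\lambda)=\inf_{a>0}(x+V_a(\lambda))/a$. This proves Theorem \ref{C} for $A=2$. For other $A$ and $Q\ge2$, use $\beta M_t\le\cT_{t,A}M_t\le M_t$ and \eqref{betashift}.

By \eqref{Mt}, $\kappa_Q(\lambda)\le1/a$ exactly when $V_a(\lambda)=0$. So \eqref{final} gives
\[
\varphi\big(2\theta(\lambda-C)\big)\le\frac1{\kappa_Q(\lambda)}\le\varphi\big(2\theta(\lambda+C)\big).
\]
By \eqref{ell} and the formula for $\ell$ on $[1,\infty)$, we have $\varphi(s)\asymp(e^{s/2}-1)/\log(2+1/s)$ for $s>0$. This proves the Corollary for $\lambda\ge2C$. For $\lambda<2$, \eqref{Mm} and Theorem \ref{B} give $\kappa_Q(\lambda)=K(Q)/\lambda\asymp Q\log(2+Q)/\lambda$. The remaining bounded range of $\lambda$ follows by monotonicity. \qed

\end{document}
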